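# Colouring translates and homothets of a convex body: below the volume bound

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

For a finite family $\mathcal F$ of sets, let $q$, $\omega$, $\vartheta$ and $\nu$ denote the chromatic, clique, clique-partition and independence numbers of its intersection graph. For a convex body $C\subset\mathbb R^n$, put

$$r_T(C)=\sup \frac{q(\mathcal F)}{\omega(\mathcal F)},\qquad \bar r_T(C)=\sup \frac{\vartheta(\mathcal F)}{\nu(\mathcal F)},$$

where $\mathcal F$ ranges over finite families of translates of $C$. Define $r_H(C)$ and $\bar r_H(C)$ in the same way for homothets $\lambda C+p$ with ratio $\lambda>0$. (Allowing both signs of $\lambda$ at most doubles the upper bounds below.)

### Previous results

Improving bounds of Kostochka [11] and of Kim and Nakprasit [9], Dumitrescu and Jiang [3] proved

$$r_T,\ \bar r_T\le \min\Big\{(n+1)^{n-1}\big\lceil\tfrac{n+1}2\big\rceil,\ 5^n,\ O(3^n n\log n)\Big\},\qquad r_H,\ \bar r_H=O(6^n\log n).$$

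The standard volume argument (see [15] for balls) gives $r_T\le 3^n$, and also $r_H\le3^n$ when $C$ is centrally symmetric. I treat these two bounds as known. Better constants are known in the plane [8, 9]. I know of no better bounds in general dimension.

The lower bound proved in [3] is $r_T,\bar r_T\ge1/\delta_T(B)$, where $B=\frac12(C-C)$ and $\delta_T$ is the translative packing density. (It is stated there with $\delta_T(C)$. The proof begins by replacing $C$ with $B$, and this changes the density when $C$ is not symmetric.) For the Euclidean ball, the Kabatiansky–Levenshtein bound [7] then gives $2^{(0.599-o(1))n}$. Reaching base 2 in this way would require a symmetric body of packing density $2^{-n+o(n)}$, and I know of no such body. For cubes and other translative tiles, the bound is 1.

### New results

All implied constants are absolute, and logarithms are natural.

**Theorem 1.** For every convex body $C\subset\mathbb R^n$, $n\ge2$,

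$$r_T(C)=O\!\left(\frac{3^n}{n}\right),\qquad \bar r_T(C)=O(3^n\log n),$$

$$r_H(C)=O\!\left(\frac{3^n\log n}{n}\right),\qquad \bar r_H(C)=O(3^n\log^2 n).$$

Moreover, every finite family of homothets of $C$ satisfies $q\le3^n(\omega-1)+1$.

For homothets, this lowers the exponential base from 6 to 3. For translates, it improves the two bounds of [3] by factors $n^2\log n$ and $n$, respectively. Both colouring bounds are $o(3^n)$, so they also beat the volume bound.

For packings, the base can be lowered further. The bounds I know in this case come from kissing numbers and have order $3^n$; see [17].

**Theorem 2.** Every finite family of translates of a convex body in $\mathbb R^n$ with pairwise disjoint interiors satisfies $q=O(\sqrt n\,7^{n/2})$. Here $\sqrt7=2.645\ldots$

The lower bound improves in two ways.

**Theorem 3.** For every $n\ge3$, some convex body $C\subset\mathbb R^n$ satisfies $r_T(C),\bar r_T(C)\ge 2^n/(8n^2)$.

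**Theorem 4.** Every convex body $C\subset\mathbb R^n$ satisfies $r_T(C),\bar r_T(C)\ge\big(\sqrt{9/8}-o(1)\big)^n$, where the $o(1)$ term depends only on $n$.

Thus the worst-case exponential base of each of the four ratios lies in $[2,3]$, and all four ratios are exponential for every body. I do not determine the worst-case base. For unrestricted families of translates, the gain in the upper bound is polynomial in $n$.

## 2. Conventions and quoted results

Translate $C$ so that $0\in C$. Let $\|\cdot\|$ be the norm with unit ball $B=\frac12(C-C)$, and let $B^\circ$ be the interior of $B$. Write $|\cdot|$ for volume, normalised by $|B|=1$, and $\#$ for cardinality. Let $D$ be the Euclidean unit ball. The translates $C+x$ and $C+y$ meet if and only if $\|x-y\|\le2$.

A finite multiset $X\subset\mathbb R^n$ has *depth at most $k$* if each translate of $B^\circ$ contains at most $k$ of its points, counted with multiplicity. In that case the sets $x+B^\circ$, $x\in X$, cover no point more than $k$ times. Hence, for compact $K$,

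$$X\subset K\quad\Longrightarrow\quad \#X\le k\,|K+B|. \tag{1}$$

Besides the Brunn–Minkowski inequality, linear programming duality and the Lovász local lemma, we use the following results.

**(A) Locally sparse graphs** (Vu [18], extending Alon, Krivelevich and Sudakov [1]). Let $2\le f\le\Delta$. If a graph has maximum degree at most $\Delta$ and every neighbourhood spans at most $\Delta^2/f$ edges, then its list chromatic number is $O(\Delta/\log f)$.

**(B) Rounding covers** (Lovász [14]). Suppose a finite set is covered by a system of subsets, each of size at most $m$. Then the minimum size of a subcover is at most $1+\log m$ times the fractional covering number.

**(C) Covering by translates** (Rogers and Zong [16]). A convex body $K$ can be covered by at most $\theta_n|K-L|/|L|$ translates of a convex body $L$, where $\theta_n=O(n\log n)$.

**(D) Acute sets** (Gerencsér and Harangi [6]). There are $2^{n-1}+1$ points in $\mathbb R^n$ any three of which form an acute triangle.

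**(E) Ramsey graphs** (Erdős [5]). The Ramsey numbers satisfy $R(k,k)>2^{k/2}$ for $k\ge3$.

**(F) Riesz's rearrangement inequality** [13, Theorem 3.7]. For sets $S,T$ of finite volume, the integral $\iint_{S\times S}1_T(x-y)\,dx\,dy$ does not decrease when $S$ and $T$ are replaced by origin-centred Euclidean balls of the same volumes.

## 3. Theorem 1 for translates

By (1), a point of a multiset of depth $k$ has at most $3^nk$ points within distance 2. The key observation is that at most $7^nk^2$ ordered pairs of these points are within distance 2 of each other, against the trivial bound $9^nk^2$.

**Lemma 5.** Let $r>0$, and let $X\subset rB$ be a multiset of depth at most $k$. The number of ordered pairs $(u,v)\in X^2$ with $\|u-v\|\le r$ is at most $(r^2+r+1)^nk^2$.

*Proof.* Assign to each such pair the point

$$w=u-(r+1)v=(u-v)-rv.$$

These points form a multiset $W\subset(r+r^2)B$. By (1), it suffices to show that $W$ has depth at most $k^2$.

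Fix $z$ and suppose $\|w-z\|<1$. Then $\|z+(r+1)v\|<\|u\|+1\le r+1$, so

$$v\in-\frac z{r+1}+B^\circ .$$

This leaves at most $k$ choices for $v$. Given $v$, we have $u\in z+(r+1)v+B^\circ$, which leaves at most $k$ choices for $u$. ∎

For $r=2$ and $k=1$, equality holds when $B=[-1,1]^n$ and $X=\{-2,0,2\}^n$.

We now turn local sparsity into a gain of a factor $n$, as Krivelevich, Litsyn and Vardy [12] did for sphere packings. In the rest of the proof of Theorem 1, we assume for the asymptotic bounds that $n$ is large. Bounded $n$ is covered by [3].

**Lemma 6.** There is an absolute constant $A$ with the following property. If $X$ has depth at most $k$, then the graph joining elements of $X$ at distance at most $2+8/n$ has list chromatic number at most $A3^nk/n$.

*Proof.* Put $r=2+8/n\in[2,3]$. By (1), all degrees are at most $\Delta=\lceil(r+1)^nk\rceil=O(3^nk)$. Also

$$\frac{r^2+r+1}{(r+1)^2}=1-\frac r{(r+1)^2}\le\frac{13}{16}.$$

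By Lemma 5, each neighbourhood spans at most $(13/16)^n\Delta^2$ edges. Apply (A) with $f=(16/13)^n$. ∎

Call a family of homothets *narrow* if its ratios lie in an interval $[\lambda,(1+1/n)\lambda]$. Families of translates are narrow, so the next proposition gives the bounds on $r_T$ and $\bar r_T$.

**Proposition 7.** The intersection graph of a narrow family has list chromatic number at most $A3^n\omega/n$ and satisfies $\vartheta=O(3^n\log n)\,\nu$.

*Proof.* Put $\eta=1/n$. After scaling, the members are $H_i=\lambda_iC+p_i$ with $1\le\lambda_i\le1+\eta$. Since $C+p_i\subset H_i\subset(1+\eta)C+p_i$,

$$\|p_i-p_j\|\le2\ \Longrightarrow\ H_i\cap H_j\ne\emptyset\ \Longrightarrow\ \|p_i-p_j\|\le2+2\eta. \tag{2}$$

The first implication shows that the points $p_i$ have depth at most $\omega$. The second implication and Lemma 6 then give the colouring bound.

For the second claim, let $Y$ be a maximal subset of $\{p_i\}$ with all pairwise distances greater than $\eta$. Consider the system of sets

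$$Y_z=Y\cap\big(z+(1-\eta)B^\circ\big),\qquad z\in\mathbb R^n.$$

Let $t$ and $t^*$ be its integral and fractional covering numbers.

Each $p_i$ is within distance $\eta$ of $Y$. So a cover of $Y$ by $t$ sets $Y_z$ gives a cover of all the $p_i$ by $t$ translates of $B$. By (2), $\vartheta\le t$.

The balls of radius $\eta/2$ about the points of $Y_z$ are disjoint and lie in $z+B$. Hence $\#Y_z\le(2n)^n$, and (B) gives

$$\vartheta\le\big(1+n\log(2n)\big)\,t^*. \tag{3}$$

By duality, there are nonnegative rational weights on $Y$, of total $t^*$, such that each $Y_z$ has weight at most 1. Multiply them by a common denominator $k$. This gives a multiset $X$ supported on $Y$ such that $\#X=kt^*$ and $X/(1-\eta)$ has depth at most $k$.

Since $(2+2\eta)/(1-\eta)\le2+8\eta$, Lemma 6 partitions $X$ into at most $A3^nk/n$ classes, in each of which all distances exceed $2+2\eta$. By (2), each class corresponds to pairwise disjoint members of the family, so it has at most $\nu$ elements. Therefore $t^*\le A3^n\nu/n$. Substituting in (3) completes the proof. ∎

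## 4. Theorem 1 for homothets

We shrink the large neighbours of a homothet to a common size, as in [4, 8]. The proof in [3] then looks for points that pierce them. We need only pairwise intersections, so we can pass to the symmetric body $B$ after shrinking. This is what lowers the base from 6 to 3.

**Lemma 8.** Let $H$ be a member of ratio $\lambda$ in a family of homothets with clique number $\omega$, and let $s\ge1$. Let $\mathcal N$ consist of the other members that meet $H$ and have ratio at least $s\lambda$. Then

$$\#\mathcal N\le(2+1/s)^n(\omega-1),\qquad \vartheta(\mathcal N)\le(2+1/s)^n\theta_n.$$

*Proof.* We may assume $H=C$. For $F=\mu C+p\in\mathcal N$, choose $x\in F\cap C$ and write $x=\mu c+p$ with $c\in C$. Since $\mu\ge s$, convexity gives

$$F\supset x+\frac s\mu(F-x)=sC+u_F,\qquad\text{where } u_F=x-sc\in C-sC.$$

If $u_F$ and $u_G$ lie in one translate of $sB$, then $sC+u_F$ meets $sC+u_G$, so $F$ meets $G$. Thus the members whose points $u_F$ lie in a given translate of $sB$ form a clique. They all meet $H$, so there are at most $\omega-1$ of them.

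Put $K=C-sC+sB$. By (1), rescaled by $s$, and by (C),

$$\#\mathcal N\le(\omega-1)\frac{|K|}{s^n},\qquad \vartheta(\mathcal N)\le\theta_n\frac{|K|}{s^n}.$$

Finally, $\frac12(K-K)=(1+2s)B$. The Brunn–Minkowski inequality gives $|K|\le|\frac12(K-K)|=(1+2s)^n$. ∎

Taking $s=1$ and colouring greedily in order of decreasing ratio gives $q\le3^n(\omega-1)+1$ in every dimension.

For the asymptotic bounds, put

$$s=1+\frac{12\log n}n\le2,\qquad L=1+\lceil12\log n\rceil .$$

Then $1-1/s\ge6(\log n)/n$, so

$$(2+1/s)^n=3^n\Big(1-\frac{1-1/s}3\Big)^n\le\frac{3^n}{n^2}. \tag{4}$$

Let $\mathcal H_j$, $j\in\mathbb Z$, be the narrow *layer* of members with ratio in $[(1+1/n)^j,(1+1/n)^{j+1})$. Split the family into $L$ parts according to $j \bmod L$. Within one part, the ratios of members of different layers differ by a factor of at least $(1+1/n)^{L-1}\ge s$. We treat each part separately.

**Colouring.** Use $\lceil A3^n\omega/n\rceil+\lceil3^n\omega/n^2\rceil$ colours, and process the layers in decreasing order of $j$. By Lemma 8 and (4), each member of the current layer has at most $3^n\omega/n^2$ neighbours in layers already coloured. So at least $A3^n\omega/n$ colours remain available to it, and Proposition 7 extends the colouring to the current layer.

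Using separate palettes for the $L$ parts gives $q=O(3^n(\log n)/n)\,\omega$.

**Clique partition.** Process the layers in increasing order of $j$. Let $\mathcal R_j$ consist of the members of $\mathcal H_j$ not yet assigned to cliques. Let $\mathcal I_j$ be a largest pairwise disjoint subfamily of $\mathcal R_j$.

1. Partition $\mathcal R_j$ into $O(3^n\log n)\,\#\mathcal I_j$ cliques, using Proposition 7.
2. For each $H\in\mathcal I_j$, partition the unassigned members of later layers that meet $H$ into at most $3^n\theta_n/n^2=O(3^n)$ cliques, using Lemma 8 and (4).

By step 2, the union of the families $\mathcal I_j$ over the part is pairwise disjoint. Hence $\sum_j\#\mathcal I_j\le\nu$, and the part uses $O(3^n\log n)\,\nu$ cliques. Summing over the $L$ parts proves Theorem 1. ∎

## 5. Packings: proof of Theorem 2

If all degrees are small, we colour greedily. Otherwise, a large neighbourhood, dilated by 2, serves as a template for colour classes.

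Let $X$ be the set of translation vectors. Distinct points of $X$ are at distance at least 2, and they are adjacent exactly when their distance is 2. In particular, $X$ has depth 1. Let $M-1$ be the maximum degree, so that $q\le M$.

Translating a largest closed neighbourhood gives a set $P\subset2B$ of $M$ points with pairwise distances at least 2. Put

$$U=\bigcup_{p\in P}(2p+B^\circ)\subset5B.$$

Two points in the same ball of this union are at distance less than 2. Two points in different balls are at distance greater than 2. So $|U|=M$, and no two points of $U$ are at distance exactly 2.

Take a Poisson process of intensity $7^{-n}$ in $\mathbb R^n$. As in Matérn's hard-core thinning, we use only isolated points of the process. *Select* $x\in X$ if the process has exactly one point in $x+7B$ and that point lies in $x-U$. This happens with probability $M/(e7^n)$.

Suppose adjacent points $x,x'$ are selected, with corresponding Poisson points $z,z'$. Then $z'\in x'+5B\subset x+7B$, so $z=z'$. Now $x-z$ and $x'-z$ are points of $U$ at distance 2, which is impossible. Hence the selected points form an independent set.

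Repeat the experiment independently

$$T=\big\lceil e7^n(1+n\log15)/M\big\rceil$$

times. The event that $x$ is never selected has probability at most $e^{-1}15^{-n}$. It is mutually independent of the corresponding events for all points at distance greater than 14 from $x$. By (1), at most $15^n$ points of $X$, including $x$, lie within distance 14 of $x$.

The local lemma therefore gives an outcome in which every point is selected at least once. Thus

$$q\le\min\{M,T\}=O(\sqrt n\,7^{n/2}).\qquad∎$$

## 6. Proof of Theorem 3

Both lower bounds use the inequalities $q\nu\ge\#\mathcal F$ and $\vartheta\omega\ge\#\mathcal F$, which give

$$\min\Big\{\frac q\omega,\frac\vartheta\nu\Big\}\ge\frac{\#\mathcal F}{\nu\,\omega}. \tag{5}$$

**Lemma 9.** Every graph on at most $2^{n-1}+1$ vertices is the intersection graph of a family of translates of some convex body in $\mathbb R^n$.

*Proof.* By (D), we may identify the vertices with an acute set $X$. Choose $\varepsilon>0$ smaller than all Euclidean distances between distinct points of $X$. Define the symmetric convex body

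$$K=\operatorname{conv}\big(\varepsilon D\cup\{\pm(x-y):xy\text{ is an edge}\}\big).$$

The translates $x+K/2$ and $y+K/2$ meet if and only if $x-y\in K$. This holds for every edge $xy$.

Now let $xy$ be a non-edge, and put $f(z)=\langle x-y,z\rangle$. Acuteness gives $f(y)<f(z)<f(x)$ for all other $z\in X$. Hence $f(x'-y')<f(x-y)$ for every ordered pair $(x',y')\ne(x,y)$ in $X^2$. Also $f<f(x-y)$ on $\varepsilon D$. Therefore $x-y\notin K$. ∎

By (E) with $k=2n-2$, there is a graph on $2^{n-1}$ vertices whose clique and independence numbers are both less than $2n$. Lemma 9 and (5) prove Theorem 3. ∎

## 7. Proof of Theorem 4

Let $\Omega=nB$ and $N=n^n=|\Omega|$. Choose $x_1,\dots,x_N$ independently and uniformly from $\Omega$. We show that, with positive probability, the family $\{C+x_i\}$ satisfies

$$\nu\le N\big(\sqrt{2/3}+o(1)\big)^n,\qquad \omega\le\big(2/\sqrt3+o(1)\big)^n. \tag{6}$$

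Theorem 4 then follows from (5).

### 7.1 A sampling lemma

The following is a continuous version of the Kleitman–Winston argument [10].

**Lemma 10.** Let $P$ be the uniform probability measure on $\Omega$, let $E\subset\Omega^2$ be a symmetric Borel set, and let $0<\beta,\delta\le1$. Suppose that

$$(P\times P)(E\cap S^2)\ge\delta P(S)^2\qquad\text{whenever }P(S)\ge\beta.$$

Then, with probability at least $3/4$, every $I\subset\{1,\dots,N\}$ with $(x_i,x_j)\notin E$ for all distinct $i,j\in I$ satisfies

$$\#I=O\big(\beta N+\delta^{-1}\log(2/\beta)\log(N+1)\big).$$

*Proof.* Write $E(x)=\{y:(x,y)\in E\}$ and

$$\Lambda(S)=\{x\in S:\ P(S\cap E(x))<\delta P(S)/2\}.$$

If $P(S)>2\beta$, then $P(\Lambda(S))\le P(S)/2$. Otherwise the hypothesis would apply to $\Lambda(S)$ and give $\delta P(\Lambda(S))^2\le P(\Lambda(S))\,\delta P(S)/2$, a contradiction.

Given $I$, start with $S=\Omega$. While $P(S)>2\beta$, do the following.

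- If some index $i\in I$ not yet recorded has $x_i\in S\setminus\Lambda(S)$, record $i$ and replace $S$ by $S\setminus E(x_i)$.
- Otherwise, record 0 and replace $S$ by $\Lambda(S)$.

Throughout, $S$ contains $x_i$ for every unrecorded $i\in I$. Each step multiplies $P(S)$ by at most $1-\delta/2$. So the process stops within $t=\lceil2\delta^{-1}\log(2/\beta)\rceil$ steps.

Any word $w$ of length at most $t$ over $\{0,\dots,N\}$ defines a set $S_w$ by these replacements. There are at most $(N+1)^{t+1}$ such words, and $S_w$ depends only on the sample points whose indices occur in $w$.

Fix $w$ and condition on those points. If $P(S_w)\le2\beta$ and $m\ge4e\beta N$, then the probability that at least $m$ other sample points lie in $S_w$ is at most

$$\binom Nm(2\beta)^m\le\Big(\frac{2e\beta N}m\Big)^m\le2^{-m}.$$

Take $m=\lceil4e\beta N+(t+1)\log_2(N+1)+2\rceil$. By a union bound over $w$, with probability at least $3/4$ every admissible $I$ has $\#I\le t+m$. ∎

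### 7.2 Comparison with the Euclidean ball

We use a convolution inequality to get estimates that hold for every norm. This idea appears in the work of Arias-de-Reyna, Ball and Villa [2].

Let $\Phi(r)$ be the probability that two independent uniform points of $D$ are at Euclidean distance at most $r$. By (F),

$$|T|\le r^n|S|\quad\Longrightarrow\quad\iint_{S\times S}1_T(x-y)\,dx\,dy\le\Phi(r)|S|^2. \tag{7}$$

The distance between the two points has density $nt^{n-1}|D\cap(D+te_1)|/|D|$ at $t\in(0,2)$. The lens $D\cap(D+te_1)$ lies in a ball of radius $\sqrt{1-t^2/4}$. It contains two cones of height $1-t/2$ over an $(n-1)$-ball of that radius.

Put $\phi(t)=t\sqrt{1-t^2/4}$. The Lebesgue volume of the unit $n$-ball is at most twice that of the unit $(n-1)$-ball, so the density lies between $(1-t/2)\phi(t)^{n-1}$ and $n\phi(t)^{n-1}$. The function $\phi$ increases from 0 to 1 on $[0,\sqrt2]$, and $\phi(\sqrt3)=\sqrt3/2$. Consequently,

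$$\Phi(r)\le(\phi(r)+o(1))^n\ \text{ for fixed }0<r<\sqrt2,\qquad 1-\Phi(\sqrt3)\ge\big(\sqrt3/2-o(1)\big)^n. \tag{8}$$

### 7.3 Cliques

Let $E=\{(x,y)\in\Omega^2:\|x-y\|>2\}$. If $|S|\ge(2/\sqrt3)^n$, then $|2B|\le(\sqrt3)^n|S|$. By (7) with $T=2B$, the hypothesis of Lemma 10 holds with

$$\beta=(2/\sqrt3)^n/N,\qquad\delta=1-\Phi(\sqrt3).$$

The logarithmic factors in Lemma 10 are polynomial in $n$. By (8), the bound on $\omega$ in (6) holds with probability at least $3/4$.

### 7.4 Independent sets

Put $b=\sqrt{2/3}$, fix $0<\tau<\sqrt2\,b$, and let $\gamma=\Phi(\tau)/\tau^n$.

**Lemma 11.** For $n$ sufficiently large in terms of $\tau$, every measurable $S\subset\Omega$ with $|S|\ge b^nN$ satisfies

$$\iint_{S\times S}1_{2B}(x-x')\,dx\,dx'\ge\frac{|S|^2}{8e\gamma N}.$$

*Proof.* Let $g(z)=|B\cap(B+z)|$ and $T=\{z:g(z)>\gamma\}$. Then $|T|<\tau^n$. Indeed, a subset $T'\subset T$ of volume $\tau^n$ would satisfy

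$$\iint_{B\times B}1_{T'}(x-x')\,dx\,dx'=\int_{T'}g>\gamma\tau^n=\Phi(\tau),$$

contrary to (7).

Put $S_y=S\cap(y+B)$. Then $\int|S_y|\,dy=|S|$. The integrand vanishes outside $(n+1)B$, which has volume at most $eN$. Therefore the set $Y=\{y:|S_y|\ge|S|/(2eN)\}$ satisfies $\int_Y|S_y|\,dy\ge|S|/2$, and so

$$\int_Y|S_y|^2\,dy\ge\frac{|S|^2}{4eN}. \tag{9}$$

Fix $r$ with $\tau/b<r<\sqrt2$. For large $n$ and $y\in Y$,

$$|T|<\tau^n\le r^nb^n/(2e)\le r^n|S_y|.$$

By (8), we also have $\Phi(r)\le1/2$ for large $n$. So (7) shows that at least half of the pairs in $S_y\times S_y$, by measure, have their difference outside $T$.

For fixed $x,x'\in S$, the set of $y$ with $x,x'\in S_y$ has volume $g(x-x')$. Hence

$$\frac12\int_Y|S_y|^2\,dy\le\iint_{S\times S}g(x-x')\,1_{\{x-x'\notin T\}}\,dx\,dx'\le\gamma\iint_{S\times S}1_{2B}(x-x')\,dx\,dx'.$$

Combining this with (9) proves the lemma. ∎

Apply Lemma 10 with $E=\{(x,y)\in\Omega^2:\|x-y\|\le2\}$, $\beta=b^n$ and $\delta=1/(8e\gamma N)$. (Lemma 11 with $S=\Omega$ shows that $\delta\le1$.) With probability at least $3/4$,

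$$\nu\le n^{O(1)}N\,(b^n+\gamma).$$

By (8), $\gamma\le\big(\sqrt{1-\tau^2/4}+o(1)\big)^n$. As $\tau$ increases to $\sqrt2\,b=2/\sqrt3$, the quantity $\sqrt{1-\tau^2/4}$ tends to $b$. Letting $\tau$ approach this limit sufficiently slowly with $n$ gives the bound on $\nu$ in (6).

Both bounds in (6) hold together with probability at least $1/2$, and none of the error terms depends on $C$. This proves Theorem 4. ∎
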